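# A short proof of the global gradient estimate for singular parabolic equations with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Shin proved global $L^q$ gradient estimates for renormalized solutions of parabolic $p$-Laplace type equations with measure data, for $\frac{2n}{n+1}<p\le 2-\frac1{n+1}$. We give a short proof. Their comparison lemma is replaced by a weak-type inequality that needs one test function and no Sobolev embedding. Their intrinsic maximal operators are replaced by one application of Fubini's theorem and one stopping time. The proof gives a stronger estimate, valid for $\frac{2n}{n+1}<p<2$, in which the exponent $\frac{2q}{(n+1)p-2n}$ of the fractional maximal function is lowered to $\frac q{p-1}$.

## 1. Introduction

### Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded domain, and put $\Omega_T=\Omega\times(0,T)$. Let $\mu$ be a finite signed Radon measure on $\Omega_T$, extended by zero. We study

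$$u_t-\operatorname{div}a(Du,x,t)=\mu\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\partial_p\Omega_T. \tag{1.1}$$

Throughout, $\frac{2n}{n+1}<p<2$. The field $a$ is measurable in $(x,t)\in\mathbb R^{n+1}$, is $C^1$ in $\xi\ne0$, vanishes at $\xi=0$, and satisfies

$$|a(\xi,x,t)|+|\xi||D_\xi a(\xi,x,t)|\le\Lambda_1|\xi|^{p-1},\qquad D_\xi a(\xi,x,t)\eta\cdot\eta\ge\Lambda_0|\xi|^{p-2}|\eta|^2. \tag{1.2}$$

We write $(g)_A$ for the mean of $g$ over $A$. For $0<\delta<1/8$, the pair $(a,\Omega)$ is *$(\delta,R)$-vanishing* if the following two conditions hold.

* For every ball $B$ of radius at most $R$ and every bounded interval $J$, we have $(\Theta_B)_{B\times J}\le\delta$, where
$$\Theta_B(x,t)=\sup_{\xi\neq0}|\xi|^{1-p}\,\big|a(\xi,x,t)-(a(\xi,\cdot,t))_B\big|.$$
* For every $x_0\in\partial\Omega$ and $r\le R$, there are orthonormal coordinates centred at $x_0$ in which
$$B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}.$$

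As in [PS], we use the renormalized solutions of Petitta and Porretta [PP]. Write $\mu=\mu_a+\mu_s$, where $\mu_a$ is diffuse (it vanishes on sets of zero parabolic $p$-capacity) and $\mu_s$ is concentrated on such a set. Let $T_k$ be truncation at the levels $\pm k$. A function $u\in L^1(\Omega_T)$ is a *renormalized solution* if $T_k(u)\in L^p(0,T;W^{1,p}_0(\Omega))$ for all $k>0$ and

$$\int_{\Omega_T}\big(-T_k(u)\varphi_t+a(DT_k(u),x,t)\cdot D\varphi\big)=\int_{\Omega_T}\varphi\,d\mu_k,\qquad \mu_k=\mu_a+\pi_k^+-\pi_k^-. \tag{1.3}$$

Here $\pi_k^\pm\ge0$ are finite diffuse measures converging tightly to $\mu_s^\pm$. The test functions are the bounded $\varphi\in L^p(0,T;W_0^{1,p})$ with $\varphi_t\in L^{p'}(0,T;W^{-1,p'})$ and $\varphi(T)=0$. The gradient is defined by $DT_k(u)=\chi_{\{|u|<k\}}Du$.

Set

$$m=|\mu|(\Omega_T),\qquad M_1\mu(x,t)=\sup_{r>0}\frac{|\mu|\big(B_r(x)\times(t-r^2,t+r^2)\big)}{r^{n+1}},$$

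$$\beta=\frac{n+2}{(n+1)p-n},\qquad d=\frac2{(n+1)p-2n}.$$

Each of the following inequalities reduces to $p<2$:

$$\frac1d<p-1<\frac1\beta<\frac p2. \tag{1.4}$$

### Known results

**Theorem A (Park–Shin [PS]).** *Let $\frac{2n}{n+1}<p\le2-\frac1{n+1}$, $0<q<\infty$ and $\beta_0=\min\{1,\beta q\}$. There is $\delta=\delta(n,\Lambda_0,\Lambda_1,p,q)>0$ such that, if $(a,\Omega)$ is $(\delta,R)$-vanishing, every renormalized solution of (1.1) satisfies*

$$\int_{\Omega_T}|Du|^q\le C\Big(\int_{\Omega_T}(M_1\mu)^{dq}+m^{\beta_0}\Big), \tag{1.5}$$

*where $C=C(n,\Lambda_0,\Lambda_1,p,q,R,\Omega_T)$. If moreover $q>p-1$ and $\mu=\mu_0\otimes\phi$ with $\phi\in L^{q/(p-1)}(0,T)$, then*

$$\int_{\Omega_T}|Du|^q\le C\Big(\int_{\Omega_T}\big(|\phi|\,M_1\mu_0\big)^{\frac q{p-1}}+m^{\beta_0}\Big), \tag{1.6}$$

*where $M_1\mu_0(x)=\sup_{r>0}r^{1-n}|\mu_0|(B_r(x))$.*

The range $p>2-\frac1{n+1}$ is due to Byun, Park and Shin [BPS], also with the exponent $dq$ when $p<2$. Elliptic estimates of this kind are due to Mingione [M], Phuc [Ph], and Nguyen and Phuc [NP].

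The proof in [PS] is the only proof of Theorem A that I know. Its core is a comparison estimate below $L^1$ [PS, Lemma 3.1]. That estimate takes several pages, using singular test functions and a parabolic Sobolev inequality. The later interior estimates of Dong and Zhu [DZ] and of Park [P] both quote it. The recent estimates in [ABDM] are local and concern finite-energy solutions with Lebesgue data.

### What is new

**Theorem 1.** *Let $\frac{2n}{n+1}<p<2$ and $p-1<q<\infty$. There is $\delta=\delta(n,\Lambda_0,\Lambda_1,p,q)>0$ such that, if $(a,\Omega)$ is $(\delta,R)$-vanishing, every renormalized solution of (1.1) satisfies*

$$\int_{\Omega_T}|Du|^q\le C\Big(\int_{\Omega_T}(M_1\mu)^{\frac q{p-1}}+m\Big),\qquad C=C(n,\Lambda_0,\Lambda_1,p,q,R,\Omega_T).$$

Thus the elliptic exponent $q/(p-1)<dq$, obtained in [PS] for product measures, is valid for all measures. Section 7 deduces all of Theorem A in a few lines.

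The proof is simpler than that of [PS] in three places.

1. **Comparison.** We prove only a weak-$L^{p/2}$ comparison estimate, which is almost immediate (Lemma 2). The homogeneous theory needs control in some $L^\theta$ with $\theta>n(2-p)/2$. So this estimate suffices when $p/2>n(2-p)/2$, which is exactly the condition $p>\frac{2n}{n+1}$.
2. **The measure.** By Fubini's theorem, the mass of an intrinsic cylinder is controlled by the *mean* of $M_1\mu$ over it (Lemma 5). The stopping time of Acerbi and Mingione [AM] then applies directly. We need neither intrinsic maximal operators nor the covering and decay lemmas that [PS] takes from [BPS]. This step also gives the better exponent.
3. **The boundary.** One energy estimate freezes the coefficients and flattens the boundary together (Lemma 4). It replaces two comparisons taken from [BOR], one of which is proved by compactness.

Besides textbook real analysis, we quote only the three classical facts (S), (H1) and (H2) below. They concern finite-energy solutions, and all three are also inputs to [PS]. No lemma of [PS], [BPS] or [BOR] is used.

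## 2. Notation and classical facts

Constants $c$ depend only on $n,p,\Lambda_0,\Lambda_1$. Constants $C$ may also depend on $q,\delta,R,\Omega_T$. We abbreviate $a(\xi,x,t)$ to $a(\xi)$, and we extend functions on $\Omega_T$ by zero. Put $\kappa=n(2-p)/2$, and fix $\theta=\theta(n,p)$ with

$$\max\{\kappa,\,p-1\}<\theta<p/2 .$$

We use backward cylinders and centred intrinsic cylinders:

$$P_r(x,t)=B_r(x)\times(t-r^2,t),\qquad Q^\lambda_r(x,t)=B_r(x)\times(t-\lambda^{2-p}r^2,\,t+\lambda^{2-p}r^2).$$

We write $P_r=P_r(0,0)$. For $r\le R$, flatness gives $|B_r(x)\cap\Omega|\ge r^n/c$ if $x\in\Omega$, and $|B_r(x)\setminus\Omega|\ge r^n/c$ if $x\in\partial\Omega$.

Condition (1.2) implies the usual monotonicity inequality

$$E_a(\xi,\xi'):=(a(\xi)-a(\xi'))\cdot(\xi-\xi')\ge c^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2. \tag{2.1}$$

If $|\xi|>2|\xi'|$, the right side is at least $|\xi|^p/c$. Hence, for all $\xi,\xi'$,

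$$|\xi|\le2|\xi'|+c\,E_a(\xi,\xi')^{1/p}. \tag{2.2}$$

We also use Kolmogorov's inequality. If $g\ge0$ on $K$ and $|\{g>\lambda\}|\le A\lambda^{-\gamma}$ for all $\lambda>0$, then

$$\int_Kg^q\le\frac{\gamma}{\gamma-q}\,|K|^{1-q/\gamma}A^{q/\gamma}\qquad(0<q<\gamma). \tag{2.3}$$

For $K=U\times(t_1,t_2)$ with $U$ bounded and open, put

$$X(K)=L^p(t_1,t_2;W_0^{1,p}(U)),\qquad V(K)=C([t_1,t_2];L^2(U))\cap L^p(t_1,t_2;W^{1,p}(U)).$$

The next three facts hold for $\frac{2n}{n+2}<p<2$.

**(S) Solvability** (monotone operator theory [Lio]). If $g\in V(K)$ and $g_t,F\in X(K)'$, there is $v\in V(K)$ with $v_t-\operatorname{div}a(Dv)=F$ and $v=g$ on $\partial_pK$. The boundary condition means that $z=g-v\in X(K)$ and $z(t_1)=0$. For such $z$, the usual chain rule holds:

$$\int_{t_1}^t\langle z_t,T_k(z)\rangle=\int_U\int_0^{z(x,t)}T_k(\ell)\,d\ell\,dx\ge0\qquad(0<k\le\infty).$$

Let $B$ be a ball. A *homogeneous solution in $B\times J$* is a function $w\in V(B\times J)$ that solves $w_t=\operatorname{div}a(Dw)$ in $(B\cap\Omega)\times J$ and has zero lateral values. The latter means that $w=0$ outside $\Omega$ and $\zeta w\in X((B\cap\Omega)\times J)$ for all $\zeta\in C_c^\infty(B)$.

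**(H1) Higher integrability** ([KL] in the interior, [BP, Theorem 2.2] at the boundary). Under the exterior density condition above, there is $s=s(n,p,\Lambda_0,\Lambda_1)>p$ with the following property. If $x\in\Omega$, $4r\le R$, and $w$ is a homogeneous solution in $P_{4r}(x,t)$, then

$$(|Dw|^s)_{P_r(x,t)}\le c\,\big(1+(|Dw|^p)_{P_{4r}(x,t)}\big)^{\frac{s-\kappa}{p-\kappa}}.$$

The exponent equals $1+\frac{2(s-p)}{(n+2)p-2n}$, the usual scaling deficit.

**(H2) Lipschitz bound** ([D, Chapter VIII] in the interior, [Lie, Theorem 1.6] at a flat boundary). Let $b(\xi,t)$ satisfy (1.2) and be independent of $x$. Let $K$ be $P_{2r}$ or $P_{2r}\cap\{x_n>0\}$. Suppose $v\in V(K)$ solves $v_t=\operatorname{div}b(Dv,t)$, and in the second case vanishes on $\{x_n=0\}$. If $(|Dv|^p)_K\le A$, then $|Dv|\le c(n,p,\Lambda_0,\Lambda_1,A)$ a.e. in $K\cap P_r$.

## 3. Comparison and approximation

An *energy solution with datum $\nu$* is a function $y\in V(\Omega_T)\cap X(\Omega_T)$ with $y(0)=0$ and $y_t-\operatorname{div}a(Dy)=\nu$, where $\nu$ is a finite measure that also belongs to $X(\Omega_T)'$. After extension by zero, the equation holds in $\Omega\times(-\infty,T)$.

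The next proof is the truncation argument of [BG, B+], with the Sobolev inequality left out.

**Lemma 2.** *Let $y$ be an energy solution with datum $\nu$, and let $K=U\times(t_1,t_1+\tau)\subset\Omega\times(-\infty,T)$. Let $w$ solve $w_t=\operatorname{div}a(Dw)$ in $K$ with $w=y$ on $\partial_pK$. Put $e=E_a(Dy,Dw)^{1/p}$. Then, for all $\lambda>0$,*

$$|K\cap\{e>\lambda\}|\le3\,\tau^{1/2}\,|\nu|(K)\,\lambda^{-p/2}, \tag{3.1}$$

$$|\{|Dy|>\lambda\}|\le C\,|\nu|(\Omega_T)\min\{\lambda^{1-p},\lambda^{-p/2}\}. \tag{3.2}$$

*Proof.* Put $M=|\nu|(K)$ and $z=y-w$. Every bounded $\varphi\in X(K)$ is a limit in $X(K)$ of $C_c^\infty(K)$ functions with the same bound. Hence $|\langle\nu,\varphi\rangle|\le M\|\varphi\|_\infty$.

Test the difference of the two equations with $T_k(z)\chi_{(t_1,t)}$. Both terms on the left are nonnegative, so

$$\frac{k^2}2\,\big|\{x\in U:|z(x,t)|\ge k\}\big|\le kM\quad\text{for every }t,\qquad\int_{K\cap\{|z|<k\}}e^p\le kM.$$

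Therefore

$$|K\cap\{e>\lambda\}|\le|K\cap\{|z|\ge k\}|+\frac{kM}{\lambda^p}\le\frac{2\tau M}k+\frac{kM}{\lambda^p}. \tag{3.3}$$

The choice $k=\tau^{1/2}\lambda^{p/2}$ gives (3.1).

For (3.2), take $K=\Omega_T$ and $w=0$, so that $|Dy|\le ce$. The bound with $\lambda^{-p/2}$ follows from (3.1). Poincaré's inequality gives $k^p|\{|y|\ge k\}|\le C\int|DT_k(y)|^p\le CkM$. Inserting this in the first inequality of (3.3), with $k=\lambda$, gives the other bound. ∎

To apply this to renormalized solutions, we approximate them by energy solutions.

**Lemma 3.** *Let $u$ be a renormalized solution of (1.1). There are energy solutions $u_j$ with data $\nu_j$ such that*

$$\int_{\Omega_T}|Du_j-Du|^\theta\to0,\qquad\limsup_{j\to\infty}|\nu_j|(F)\le|\mu|(F)\quad\text{for every closed }F\subset\mathbb R^{n+1}.$$

*Moreover,*

$$|\{|Du|>\lambda\}|\le Cm\min\{\lambda^{1-p},\lambda^{-p/2}\}\qquad(\lambda>0). \tag{3.4}$$

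*Proof.* Fix $j$ and put $v=T_j(u)$. For functions and measures, let $g^h$ be the average of the time translates $g(\cdot,t-t')$ over $0<t'<h$, restricted to $t<T$. Identity (1.3) holds for all $\varphi\in C_c^\infty(\Omega\times(-\infty,T))$, so

$$\partial_tv^h-\operatorname{div}\big(a(Dv)^h\big)=\mu_j^h .$$

Here $v^h\in X(\Omega_T)$, $v^h(0)=0$, and $\partial_tv^h$ is bounded. Thus the finite measure $\mu_j^h$ belongs to $X(\Omega_T)'$. Let $y_h$ be the energy solution with this datum, given by (S). Testing the difference of the equations with $y_h-v^h$ gives

$$\int_{\Omega_T}\big(a(Dy_h)-a(Dv)^h\big)\cdot(Dy_h-Dv^h)\le0.$$

As $h\to0$, we have $Dv^h\to Dv$ in $L^p$ and $a(Dv)^h\to a(Dv)$ in $L^{p'}$. By coercivity and growth, the last inequality shows that $Dy_h$ is bounded in $L^p$. It then shows that $\int E_a(Dy_h,Dv)\to0$. By (2.1) and Hölder's inequality, $Dy_h\to Dv$ in $L^p$.

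Choose $h\le1/j$ with $\|Dy_h-Dv\|_p\le1/j$, and set $u_j=y_h$ and $\nu_j=\mu_j^h$. Since $DT_j(u)\to Du$ a.e., we have $Du_j\to Du$ in measure.

The measures $\omega_j=|\mu_a|+\pi_j^++\pi_j^-$ dominate $|\mu_j|$ and converge tightly to $|\mu_a|+|\mu_s|=|\mu|$. If $F_\rho$ is the closed $\rho$-neighbourhood of $F$, then

$$\limsup_j|\nu_j|(F)\le\limsup_j\omega_j(F_\rho)\le|\mu|(F_\rho).$$

Letting $\rho\to0$ proves the assertion on the data. Now (3.2) passes to the limit and gives (3.4). Since $\theta<p/2$, these bounds make $|Du_j-Du|^\theta$ uniformly integrable, so its integral tends to zero. ∎

Integrating (3.4) gives

$$\int_{\Omega_T}|Du|^q\le Cm\qquad\text{for }p-1<q<p/2,\text{ in particular for }q=\theta. \tag{3.5}$$

## 4. Homogeneous solutions

The next lemma involves no measure and is known in substance [BOR, PS]. We derive it directly from (H1) and (H2). Step 1 is the standard way of lowering the exponent in a reverse Hölder inequality [G, Remark 6.12]. The boundary cutoff in Step 2 is a device used for linear systems by Dong and Kim [DK].

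**Lemma 4.** *Let $(a,\Omega)$ be $(\delta,16)$-vanishing, with $\delta\le1/20$ and $0\in\Omega$. Let $w$ be a homogeneous solution in $P_{16}$ with $\int_{P_{16}}|Dw|^\theta\le A$. Then*

$$\int_{P_1}(|Dw|-N_0)_+^p\le c\,\delta^{\sigma_0},\qquad\sigma_0=\frac{1-p/s}{p'}.$$

*Here, and in the proof, $N_0$ and $c$ depend only on $n,p,\Lambda_0,\Lambda_1,A$.*

*Proof.* **Step 1: an $L^s$ bound.** Put $W=1+|Dw|$ and $\Phi(\rho)=\int_{P_\rho}W^s$. Let $12\le\rho<\rho'\le16$ and $r=(\rho'-\rho)/4$. Cover $P_\rho\cap(\Omega\times\mathbb R)$ by at most $cr^{-n-2}$ cylinders $P_r(x,t)$ with $x\in\Omega$ and $P_{4r}(x,t)\subset P_{\rho'}$. Summing (H1) gives

$$\Phi(\rho)\le c\,(\rho'-\rho)^{-c_1}\Big(\int_{P_{\rho'}}W^p\Big)^{\frac{s-\kappa}{p-\kappa}},\qquad c_1=(n+2)\frac{s-\kappa}{p-\kappa}.$$

In particular, $\Phi(15)<\infty$. Interpolate $L^p$ between $L^\theta$ and $L^s$, using $\int_{P_{16}}W^\theta\le c$. For $\rho'\le15$ this gives

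$$\Phi(\rho)\le c\,(\rho'-\rho)^{-c_1}\Phi(\rho')^\gamma,\qquad\gamma=\frac{p-\theta}{s-\theta}\cdot\frac{s-\kappa}{p-\kappa}.$$

Since $\theta>\kappa$, we have $\gamma<1$. Iterating along $\rho_i=15-3\cdot2^{-i}$, and using $\Phi(15)^{\gamma^i}\to1$, we obtain

$$\int_{P_{12}}|Dw|^s\le\prod_{i\ge0}\big(c\,2^{c_1i}\big)^{\gamma^i}\le c. \tag{4.1}$$

**Step 2: freezing and flattening.** Suppose first that $B_2$ contains a point of $\partial\Omega$. Use flatness at that point with radius $10$, and then move the origin by $10\delta e_n$. In the new coordinates, with $h=20\delta\le1$,

$$B_9\cap\{x_n>0\}\subset B_9\cap\Omega\subset\{x_n>-h\}.$$

The new $B_4$ contains the old $B_1$, and the new $B_9$ lies in the old $B_{12}$. In the new coordinates, set

$$K=P_8\cap\{x_n>0\},\qquad S=(B_9\cap\{|x_n|<h\})\times(-64,0),\qquad b(\xi,t)=(a(\xi,\cdot,t))_{B_8}.$$

The field $b$ satisfies (1.2). With $\Theta=\Theta_{B_8}$, we have $\Theta\le2\Lambda_1$ and $\int_K\Theta+|S|\le c\delta$. So (4.1) and Hölder's inequality give

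$$\int_K\Theta^{p'}|Dw|^p+\int_S|Dw|^p\le c\,\delta^{1-p/s}. \tag{4.2}$$

On $K$, put $\zeta=\min\{1,x_n/h\}$ and $g=\zeta w$. The function $w$ vanishes in $B_9\cap\{x_n\le-h\}$, and every $\varphi\in X(K)$ vanishes on $\{x_n=0\}$. Poincaré's inequality on vertical segments of length at most $2h$ therefore gives

$$\|Dg\|_{L^p(K\cap S)}\le c\|Dw\|_{L^p(S)},\qquad\|D(\zeta\varphi)\|_{L^p(K)}\le c\|D\varphi\|_{L^p(K)}. \tag{4.3}$$

By the equation for $w$,

$$\langle g_t-\operatorname{div}b(Dg),\varphi\rangle=\int_K\big(b(Dg)\cdot D\varphi-a(Dw)\cdot D(\zeta\varphi)\big).$$

On $K\setminus S$ we have $\zeta=1$, so the integrand is bounded by $\Theta|Dw|^{p-1}|D\varphi|$. On $K\cap S$ we use (1.2) and (4.3). With (4.2), this yields

$$|\langle g_t-\operatorname{div}b(Dg),\varphi\rangle|\le c\,\delta^{\sigma_0}\|D\varphi\|_{L^p(K)}.$$

Let $v$ solve $v_t=\operatorname{div}b(Dv)$ in $K$ with $v=g$ on $\partial_pK$. Testing with $g-v$ gives

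$$\int_KE_b(Dg,Dv)\le c\,\delta^{\sigma_0}\|Dg-Dv\|_{L^p(K)}.$$

Since $\|Dg\|_p\le c$, inequality (2.2) now gives $\|Dv\|_p^p\le c+c\|Dv\|_p$. Hence

$$\|Dv\|_{L^p(K)}\le c,\qquad\int_KE_b(Dg,Dv)\le c\,\delta^{\sigma_0}.$$

The function $v$ vanishes on $\{x_n=0\}$, so (H2) gives $|Dv|\le c$ in $K\cap P_4$. At almost every point of $P_4\setminus S$, either $Dw=0$ or, by (2.2),

$$|Dw|=|Dg|\le N_0+cE_b(Dg,Dv)^{1/p}.$$

The integral over $S$ is controlled by (4.2). This proves the lemma in the boundary case.

Otherwise $B_2\subset\Omega$. The same argument then applies in the original coordinates, with $K=P_2$, $S=\emptyset$, $\zeta=1$, and $a$ averaged over $B_2$. In this case (H2) bounds $Dv$ in $P_1$. ∎

## 5. The estimate on one intrinsic cylinder

From now on, $(a,\Omega)$ is $(\delta,R)$-vanishing with $\delta\le1/20$, and $u$ is a renormalized solution. Put

$$f=\chi_{\Omega_T}M_1\mu,\qquad R_0=\min\{R,\sqrt T\}.$$

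We record two elementary bounds:

$$f\ge m/C\ \text{ on }\Omega_T,\qquad\int f\le Cm. \tag{5.1}$$

For the first, take a cylinder containing $\Omega_T$. For the second, note that

$$f(x,t)\le\int\max\{|x-x'|,|t-t'|^{1/2}\}^{-n-1}\,d|\mu|(x',t'),$$

and that this kernel is locally integrable in $\mathbb R^{n+1}$.

**Lemma 5.** *Let $Q=Q_r^\lambda(z_0)$ with $z_0\in\Omega_T$, $\lambda\ge1$ and $r\le R_0$. Then*

$$r\,|\mu|(Q)\le c\int_Qf.$$

*Proof.* Write $Q\cap\Omega_T=U\times J$. Then $|U|\ge r^n/c$. Also $|J|\ge r^2$, because $\lambda^{2-p}\ge1$ and $r^2\le T$. For $(x,t)\in U\times J$ we have $U\subset B_{2r}(x)$, so

$$(2r)^{n+1}f(x,t)\ge|\mu|\big(U\times(t-r^2,t+r^2)\big).$$

Integrate over $U\times J$. Every $t'\in J$ satisfies $|J\cap(t'-r^2,t'+r^2)|\ge r^2$, so Fubini's theorem gives $(2r)^{n+1}\int_Qf\ge|U|\,r^2\,|\mu|(Q)$. ∎

Define

$$G_\lambda=\Big(\frac{|Du|}\lambda\Big)^\theta+\frac f{\delta\lambda^{p-1}}.$$

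**Proposition 6.** *There are $N\ge1$ and $\sigma>0$, depending only on $n,p,\Lambda_0,\Lambda_1$, with the following property. If $z_0=(x_0,t_0)\in\Omega_T$, $\lambda\ge1$, $33r\le R_0$ and $(G_\lambda)_{Q^\lambda_{33r}(z_0)}\le1$, then*

$$\int_{Q_r^\lambda(z_0)}\Big(\frac{|Du|}\lambda-N\Big)_+^\theta\le c\,\delta^\sigma|Q_r^\lambda|.$$

*Proof.* By Lemma 5,

$$|\mu|(Q^\lambda_{33r}(z_0))\le c\,r^{-1}\delta\lambda^{p-1}|Q_r^\lambda|\le c\,\delta\lambda r^{n+1}.$$

Put $\rho=2r$ and $t_*=\min\{T,t_0+\lambda^{2-p}r^2\}$. Consider the map

$$Z(x,t)=(x_0+\rho x,\ t_*+\lambda^{2-p}\rho^2t).$$

The set $Z(P_1)$ contains $Q_r^\lambda(z_0)\cap\Omega_T$. The set $Z(P_{16})$ lies in $\{t<T\}$, and its closure lies in $Q_{33r}^\lambda(z_0)$.

Rescale the approximations of Lemma 3 by setting

$$\tilde u_j=\frac{u_j\circ Z}{\lambda\rho},\qquad\tilde a(\xi,x,t)=\lambda^{1-p}a(\lambda\xi,Z(x,t)),\qquad\tilde\Omega=\frac{\Omega-x_0}\rho.$$

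This preserves (1.2), and $(\tilde a,\tilde\Omega)$ is $(\delta,16)$-vanishing. Gradients are divided by $\lambda$, and the masses of the data are divided by $\lambda\rho^{n+1}$. By Lemma 3, for all large $j$,

$$\int_{P_{16}}|D\tilde u_j|^\theta\le c,\qquad|\tilde\nu_j|(P_{16})\le c\,\delta.$$

Let $w$ solve $w_t=\operatorname{div}\tilde a(Dw)$ in $K=P_{16}\cap(\tilde\Omega\times\mathbb R)$, with $w=\tilde u_j$ on $\partial_pK$. Extended by zero, $w$ is a homogeneous solution in $P_{16}$. Put $e=E_{\tilde a}(D\tilde u_j,Dw)^{1/p}$. By (3.1) and (2.3),

$$\int_Ke^\theta\le c\,\delta^{2\theta/p}.$$

By (2.2), $|Dw|\le2|D\tilde u_j|+ce$. Hence $\int_{P_{16}}|Dw|^\theta\le c$, and Lemma 4 applies. Using (2.2) in the other direction,

$$(|D\tilde u_j|-2N_0)_+\le2(|Dw|-N_0)_++ce.$$

Set $N=\max\{1,2N_0\}$ and $\sigma=\sigma_0\theta/p$. Lemma 4 and Hölder's inequality give

$$\int_{P_1}(|D\tilde u_j|-N)_+^\theta\le c\,\delta^{\sigma_0\theta/p}+c\,\delta^{2\theta/p}\le c\,\delta^\sigma.$$

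Let $j\to\infty$ and scale back. ∎

## 6. Proof of Theorem 1

By (3.5), we may assume $q>\theta$. We may also assume $f\in L^{q/(p-1)}$. We follow the stopping-time scheme of [AM].

**The covering.** By (3.5), (5.1) and $\theta>p-1$,

$$\int G_\lambda\le Cm\lambda^{1-p}\qquad(\lambda\ge1).$$

Put $r_0=R_0/165$ and $\lambda_0=(1+C_0m)^{1/(p-1)}$. Choose $C_0$, a constant of type $C$, so large that $\int G_\lambda<|Q^1_{r_0}|$ for all $\lambda\ge\lambda_0$.

Fix $\lambda\ge\lambda_0$. The mean $(G_\lambda)_{Q_r^\lambda(z)}$ is continuous in $r$ and is less than $1$ for $r\ge r_0$. For almost every $z\in\{|Du|>\lambda\}$, it tends to $G_\lambda(z)>1$ as $r\to0$. So there is a largest radius $r_z<r_0$ at which the mean equals $1$. At all larger radii the mean is less than $1$.

The cylinders $Q_r^\lambda$ are the balls of a metric. By Vitali's lemma, there are countably many disjoint cylinders $Q_i=Q^\lambda_{r_i}(z_i)$, with $r_i=r_{z_i}$, such that the $Q^\lambda_{5r_i}(z_i)$ cover $\{|Du|>\lambda\}$ up to a null set. Proposition 6 applies with $r=5r_i$. Moreover,

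$$|Q_i|=\int_{Q_i}G_\lambda\le\tfrac12|Q_i|+\int_{Q_i}\big(G_\lambda-\tfrac12\big)_+ .$$

Summing over $i$, we obtain

$$\int\Big(\frac{|Du|}\lambda-N\Big)_+^\theta\le c\,\delta^\sigma\sum_i|Q_i|\le c\,\delta^\sigma\int\big(G_\lambda-\tfrac12\big)_+ . \tag{6.1}$$

**Integration in $\lambda$.** Put $\alpha=4^{-1/\theta}$ and

$$\Psi(\lambda)=\int_{\{|Du|>\lambda\}}\Big(\frac{|Du|}\lambda\Big)^\theta,\qquad I(\ell)=\int_0^\ell\lambda^{q-1}\Psi(\lambda)\,d\lambda.$$

By (3.5) and Fubini's theorem,

$$I(\ell)\le Cm\,\ell^{q-\theta}<\infty,\qquad I(\infty)=\frac1{q-\theta}\int|Du|^q. \tag{6.2}$$

The left side of (6.1) is at least $\Psi(2N\lambda)$. On the right side, use $(A+B-\frac12)_+\le A\chi_{\{A>1/4\}}+B\chi_{\{B>1/4\}}$ for $A,B\ge0$. This gives

$$\Psi(2N\lambda)\le c\,\delta^\sigma\Psi(\alpha\lambda)+C\lambda^{1-p}\int_{\{4f>\delta\lambda^{p-1}\}}f\qquad(\lambda\ge\lambda_0).$$

Multiply by $\lambda^{q-1}$ and integrate over $(\lambda_0,\ell)$. Since $q>p-1$, Fubini's theorem gives

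$$I(2N\ell)\le I(2N\lambda_0)+c\,(2N/\alpha)^q\delta^\sigma\,I(\alpha\ell)+C\int f^{\frac q{p-1}}.$$

Now fix $\delta\le1/20$ so that $c\,(2N/\alpha)^q\delta^\sigma\le\frac12$. This choice depends only on $n,p,\Lambda_0,\Lambda_1,q$. Since $I(\alpha\ell)\le I(2N\ell)<\infty$, the middle term can be absorbed. Letting $\ell\to\infty$ and using (6.2), we get

$$\int|Du|^q\le Cm\lambda_0^{q-\theta}+C\int f^{\frac q{p-1}}.$$

Finally, $\lambda_0\ge1$ and $\theta>p-1$, so by (5.1),

$$m\lambda_0^{q-\theta}\le m\lambda_0^{q-p+1}\le C\big(m+m^{\frac q{p-1}}\big)\le Cm+C\int f^{\frac q{p-1}}.$$

This proves Theorem 1. ∎

## 7. Proof of Theorem A

The argument covers the whole range $\frac{2n}{n+1}<p<2$.

**Estimate (1.5) for $0<q\le p-1$.** By (1.4) and (3.4), $|\{|Du|>\lambda\}|\le Cm\lambda^{-1/\beta}$ for all $\lambda>0$. Since $q<1/\beta$, inequality (2.3) gives $\int|Du|^q\le Cm^{\beta q}=Cm^{\beta_0}$.

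**Estimate (1.5) for $q>p-1$.** By (1.4), $\beta_0\le1<\frac q{p-1}<dq$. Hence $f^{q/(p-1)}\le f+f^{dq}$ and $m\le m^{\beta_0}+m^{dq}$. Theorem 1 and (5.1) give

$$\int|Du|^q\le C\Big(\int f^{dq}+m\Big)\le C\Big(\int f^{dq}+m^{\beta_0}\Big).$$

**Estimate (1.6).** Since $m\le m^{\beta_0}+m^{q/(p-1)}$, Theorem 1 and (5.1) give

$$\int|Du|^q\le C\Big(\int f^{\frac q{p-1}}+m^{\beta_0}\Big).$$

If $\mu=\mu_0\otimes\phi$, then $f(x,t)\le2M_1\mu_0(x)\,M\phi(t)$, where $M$ is the one-dimensional Hardy–Littlewood maximal operator. This operator is bounded on $L^{q/(p-1)}(\mathbb R)$, and (1.6) follows. ∎

## References

[ABDM] P. Andrade, V. Bögelein, F. Duzaar, K. Moring, *Calderón–Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence form right-hand sides*, arXiv:2604.21727.

[AM] E. Acerbi, G. Mingione, *Gradient estimates for a class of parabolic systems*, Duke Math. J. 136 (2007), 285–320.

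[B+] P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre, J. L. Vázquez, *An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995), 241–273.

[BG] L. Boccardo, T. Gallouët, *Nonlinear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989), 149–169.

[BOR] S.-S. Byun, J. Ok, S. Ryu, *Global gradient estimates for general nonlinear parabolic equations in nonsmooth domains*, J. Differential Equations 254 (2013), 4290–4326.

[BP] V. Bögelein, M. Parviainen, *Self-improving property of nonlinear higher order parabolic systems near the boundary*, NoDEA 17 (2010), 21–54.

[BPS] S.-S. Byun, J.-T. Park, P. Shin, *Global regularity for degenerate/singular parabolic equations involving measure data*, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 18.

[D] E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.

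[DK] H. Dong, D. Kim, *Higher order elliptic and parabolic systems with variably partially BMO coefficients in regular and irregular domains*, J. Funct. Anal. 261 (2011), 3279–3327.

[DZ] H. Dong, H. Zhu, *Gradient estimates for singular parabolic $p$-Laplace type equations with measure data*, arXiv:2111.03050.

[G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[KL] J. Kinnunen, J. L. Lewis, *Higher integrability for parabolic systems of $p$-Laplacian type*, Duke Math. J. 102 (2000), 253–271.

[Lie] G. M. Lieberman, *Boundary and initial regularity for solutions of degenerate parabolic equations*, Nonlinear Anal. 20 (1993), 551–569.

[Lio] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[M] G. Mingione, *Gradient estimates below the duality exponent*, Math. Ann. 346 (2010), 571–627.

[NP] Q.-H. Nguyen, N. C. Phuc, *Good-$\lambda$ and Muckenhoupt–Wheeden type bounds in quasilinear measure datum problems, with applications*, Math. Ann. 374 (2019), 67–98.

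[P] J.-T. Park, *Marcinkiewicz regularity for singular parabolic $p$-Laplace type equations with measure data*, arXiv:2107.09322.

[Ph] N. C. Phuc, *Nonlinear Muckenhoupt–Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations*, Adv. Math. 250 (2014), 387–419.

[PP] F. Petitta, A. Porretta, *On the notion of renormalized solution to nonlinear parabolic equations with general measure data*, J. Elliptic Parabol. Equ. 1 (2015), 201–214.

[PS] J.-T. Park, P. Shin, *Regularity estimates for singular parabolic measure data problems with sharp growth*, arXiv:2004.03889.
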